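# Suppressed evaporation of asymmetric Abelian-Higgs cosmic string cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy radiated at a cosmic string cusp is usually identified with the energy of the overlapping cores, $E_{\rm ov}\sim\mu\sqrt{rL}$. We show that this rule fails when the curvatures of the two waves forming the cusp have a small ratio $\kappa$, although $E_{\rm ov}$ stays finite as $\kappa\to0$. At critical coupling we prove an inequality for the full nonlinear field equations, which yields nondegenerate cusps radiating at most $11\kappa^{1/3}E_{\rm ov}$. For a fully developed cusp at any coupling, an asymptotic expansion reduces the field theory to a dispersive Hunter–Saxton equation. We prove an estimate for that equation which holds through the cusp. For waves crossing at right angles it limits the emission to order $\kappa^{1/8}E_{\rm ov}$.

## I. Introduction

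Local cosmic strings are the vortex lines of the Abelian-Higgs model,

$$
\mathcal L=-|D_\mu\phi|^2-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac\beta2(|\phi|^2-1)^2,\qquad D_\mu=\partial_\mu-iA_\mu .\tag{1}
$$

We use signature $(-+++)$. In these units the core radius $r$ is of order 1, and critical coupling is $\beta=1$. The static vortex $\Phi_0$ has tension $\mu$ and gauge field $A=\alpha\,d\varphi$, where $\varphi$ is the polar angle.

A thin string follows the Nambu-Goto solution $\mathbf x=[\mathbf a(\sigma-t)+\mathbf b(\sigma+t)]/2$, with $|\mathbf a'|=|\mathbf b'|=1$. A cusp forms where the paths of $-\mathbf a'$ and $\mathbf b'$ on the unit sphere cross. The two branches of the string overlap there, and Brandenberger estimated the energy that their annihilation would release [1]. Blanco-Pillado and Olum included Lorentz contraction and obtained $\mu\sqrt{rL}$ for a cusp of length scale $L$ [2]. They then simulated cusps with $L\lesssim34$ and found that the emission matched the overlap energy for $r\approx1.15$ [3]. This remains the standard estimate [4,5].

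Later simulations support Nambu-Goto motion away from regions of high curvature [6], and Czubak and Jerrard proved it for smooth worldsheets [7]. Curvature corrections and couplings to bound modes were derived in [8–10]. None of these works determines the emission from a cusp.

A cusp has two boost-invariant shape parameters [2]. One is the angle $\theta$ at which the paths cross. The other is

$$
\kappa=b/a,\qquad a=|\mathbf a_0''|,\quad b=|\mathbf b_0''|,
$$

where we take $b<a$. Small $\kappa$ occurs when a short wiggle meets a long wave. We obtain two results in this regime.

1. At $\beta=1$ we bound the radiation from any collision of two smooth traveling waves, with no approximation. The bound disproves the overlap rule as a general law, for arbitrarily large $L/r$.
2. For any $\beta$ and for $\theta$ near $\pi/2$, we follow a cusp from before the overlap begins until after it ends, and find
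$$
E_{\rm rad}\lesssim\kappa^{(2-1/\sin\theta)/8}\,E_{\rm ov}.\tag{2}
$$

The first result is a theorem about Eq. (1). The second combines a formal asymptotic reduction of Eq. (1) with a theorem about the reduced equation.

## II. Theoretical Expectations

Let $x^\pm=(t\pm x^3)/\sqrt2$. We write transverse vectors as complex numbers, with components labeled 1 and 2 and with $p\cdot q=\mathrm{Re}\,\bar pq$. The worldsheet is a sum of two null curves with tangents

$$
\partial_++p\cdot\partial_\perp+\tfrac12|p|^2\partial_- ,\qquad p=p_a(u)\ \text{ or }\ p=p_b(v).
$$

Here $p$ is a stereographic coordinate on the unit sphere. Near a cusp moving along $x^3$,

$$
p_a=aue^{i\theta},\qquad p_b=bv,\tag{3}
$$

and an interval $du$ corresponds to $d\sigma=\sqrt2\,du$.

The overlap rule [2,3] is $E_{\rm ov}=2\mu\sigma_c$, with

$$
\sigma_c=\sqrt{6r}\left[\frac{2(a^2+b^2)}{(a^2-b^2)^2}-\frac1{|\mathbf a_0''+\mathbf b_0''|^2}\right]^{1/4}\longrightarrow\ \sqrt{6r/a}\quad(\kappa\to0).\tag{4}
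$$

There is a simple reason to doubt it. For any profile $X$, the traveling wave $\Phi_0(x_\perp-X(x^-))$ solves the field equations exactly [11]. In terms of $p_a$,

$$
X'=2/\bar p_a,\qquad |X'|^2dx^-=2\,du .\tag{5}
$$

Taking $p_a=au$ gives $X\propto|x^-|^{2/3}$, a permanent cusp with $b=0$. The cores of its two branches are merged wherever $|X|<r$, that is, for $|\sigma|<2\sqrt{r/a}$. It does not radiate.

For small $b$, the second wave gives the first a gentle transverse acceleration. The first wave then behaves like light in a bent fiber. Its short wavelengths disperse, and its very short wavelengths leak out. We will find that dispersion acts on a length $\sigma\sim\kappa^{1/8}\sigma_c$, and that leakage requires still finer structure. The question is whether the disturbance made on this small scale can grow to consume the whole overlap region.

## III. Field Theory Calculation

### A. Bogomolny currents

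Let $\beta=1$, and define the closed two-form

$$
\omega_{\mu\nu}=2\,\mathrm{Im}\,\overline{D_\mu\phi}D_\nu\phi+(1-|\phi|^2)F_{\mu\nu}.
$$

It equals $dj+F$, with $j_\mu=\mathrm{Im}\,\bar\phi D_\mu\phi$, and its flux through a plane crossing the string is $\mu$. Add its dual to the stress tensor,

$$
M=T+{*\omega},\qquad {*\omega}(\partial_+,\partial_-)=\omega_{12}.
$$

The tensor $M$ is not symmetric, but it is conserved on each index. Completing squares gives

$$
M(\partial_-,\partial_+)=|D_1\phi+iD_2\phi|^2+\tfrac12(F_{12}+|\phi|^2-1)^2+\tfrac12F_{+-}^2 .
$$

A proper Lorentz transformation takes any two distinct null directions to those of $\partial_-$ and $\partial_+$. By this and continuity,

$$
M(n,n')\ge0\quad\text{for all future null }n,n' .\tag{6}
$$

This is a covariant form of the Bogomolny bound [12]. The same combination of currents is used for Nambu-Goto fluids [13].

Let $\mathcal M=\int M\,d^2x_\perp$. For any constant vector $n$,

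$$
\partial_+\mathcal M(\partial_-,n)+\partial_-\mathcal M(\partial_+,n)=0,\qquad
\partial_+\mathcal M(n,\partial_-)+\partial_-\mathcal M(n,\partial_+)=0 .\tag{7}
$$

For the data below there is no flux at transverse infinity. Indeed $|M|\lesssim T_{00}$, and by causality the energy at large $|x_\perp|$ is exponentially small over any bounded range of $x^\pm$.

### B. Initial conditions

As in [3], we begin with two separated traveling waves,

$$
\Phi=\Phi_0\big(x_\perp-X(x^-)-Y(x^+)\big),\qquad t<0 .\tag{8}
$$

The smooth profiles vanish for negative argument, and their derivatives have compact support. The solution is smooth for all time [14]. By causality it has the form (8) wherever $x^+\le0$ or $x^-\le0$.

The static string has $\mathcal M(n,n')=2\mu(n\cdot\partial_-)(n'\cdot\partial_+)$. Since $M$ contains only first derivatives, a traveling wave has at each point the same $M$ as a null-rotated static string. Define the null vector

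$$
l(w)=\partial_-+w\cdot\partial_\perp+\tfrac12|w|^2\partial_+ .
$$

In the $X$ wave, $\mathcal M(n,n')=2\mu\,(n\cdot l(X'))(n'\cdot\partial_+)$. The $Y$ wave is analogous. Hence

$$
\begin{aligned}
x^+=0:&\quad \mathcal M(\partial_-,\partial_+)=0, &&\mathcal M(l(w),\partial_-)=\mu|X'-w|^2,\\
x^-=0:&\quad \mathcal M(\partial_-,\partial_+)=0, &&\mathcal M(\partial_+,\partial_+)=\mu|Y'|^2 .
\end{aligned}\tag{9}
$$

### C. Reduced action

We now allow any $\beta$ and consider the cusp (3). Coordinates that follow the $b$ curve are

$$
v=x^+,\qquad y=x_\perp-\tfrac12bv^2,\qquad \xi=x^--\tfrac16b^2v^3-bvy_1 .
$$

In them the flat metric is $|dy|^2-2\,dv\,d\xi-2by_1dv^2$. Set

$$
\epsilon=\kappa^{1/4},\qquad u_*=\kappa^{1/8}a^{-1/2},\qquad v=u_*\tau/\kappa,\qquad \xi=a^2u_*^3x,\qquad u=u_*U .
$$

Up to relative corrections of order $\kappa$, the Nambu-Goto string lies at $y=\epsilon F$, where

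$$
F=\tfrac12e^{i\theta}U^2-\tau U,\qquad x=\tfrac16U^3-\tfrac12\tau U^2\cos\theta+\tfrac12\tau^2U .
$$

Subscripts $\tau,x,U$ will denote derivatives. With $\zeta=Ue^{i\theta}-\tau$,

$$
J\equiv x_U=\tfrac12|\zeta|^2,\qquad x_\tau=-F_1,\qquad W\equiv F_x=2/\bar\zeta .\tag{10}
$$

The cusp is the divergence of the slope $W$ at $\tau=U=0$.

For variations of the transverse fields $\Phi=(\phi,A_1,A_2)$, use the inner product

$$
\langle V,V'\rangle=\int\big(2\,\mathrm{Re}\,\overline{\delta\phi}\,\delta\phi'+\delta A_i\,\delta A_i'\big)\,d^2y .
$$

Let $V^{(c)}=(D_c\phi,F_{c1},F_{c2})$ for $c=\tau,x$, and let $E_\perp$ be the static two-dimensional energy. The Lagrangian integrated over $y$ is exactly

$$
\big\langle\epsilon^2V^{(\tau)}-\epsilon y_1V^{(x)},\,V^{(x)}\big\rangle+\tfrac12\epsilon^4\!\int\! F_{\tau x}^2\,d^2y-E_\perp[\Phi].\tag{11}
$$

For a given $\beta$ its only parameter is $\epsilon$. The overlap of the branches causes no difficulty here, because each plane of constant $\tau$ and $x$ contains a single vortex.

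The vortex has translation modes $Z_j=(D_j\phi,F_{j1},F_{j2})$ and gauge modes $G\lambda=(i\lambda\phi,\partial_1\lambda,\partial_2\lambda)$. They obey $\langle Z_i,Z_j\rangle=\mu\delta_{ij}$ and $G^\dagger Z_j=0$. The Hessian $H$ of $E_\perp$ is strictly positive on their orthogonal complement for every $\beta$ [15].

Put $z=y-\epsilon f(\tau,x)$ and $w=f_x$, and write

$$
\Phi=\Phi_0(z)+\epsilon^2\psi,\qquad A_\tau=-\epsilon f_\tau\cdot A+\lambda,\qquad A_x=-\epsilon w\cdot A+\epsilon^2\nu ,
$$

with $\psi$ in that complement. Then

$$
V^{(\tau)}=-G\lambda-\epsilon f_\tau^jZ_j+O(\epsilon^2),\qquad
V^{(x)}=-\epsilon w^jZ_j+\epsilon^2(\psi_x-G\nu)+O(\epsilon^3).
$$

The $\epsilon^3$ terms of (11) vanish by parity and by $G^\dagger Z_j=0$. The $\epsilon^4$ terms are

$$
\mu(f_\tau\cdot w-f_1|w|^2)+2w^j\langle z_1Z_j,\psi_x\rangle-\tfrac12\langle\psi,H\psi\rangle
+\langle G\nu,\,G\lambda-2w^jz_1Z_j\rangle+\tfrac12\!\int\!\lambda_x^2\,d^2y .
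$$

A rotation of the vortex is a gauge transformation, $z_1Z_2-z_2Z_1=G(1-\alpha)$. The symmetric combinations $S_j=(z_1Z_j+z_jZ_1)/2$ are orthogonal to all gauge and translation modes. Varying $\nu$ and $\psi$ therefore gives

$$
\lambda=(1-\alpha)w_2,\qquad \psi=-2w_x^jH^{-1}S_j .
$$

The remaining Lagrangian is

$$
\mu\epsilon^4\big[f_\tau\cdot w-f_1|w|^2+w_x\cdot Cw_x\big].
$$

Reflection symmetry makes $C$ diagonal, with positive entries

$$
C_{11}=\frac2\mu\langle S_1,H^{-1}S_1\rangle,\qquad
C_{22}=\frac2\mu\langle S_2,H^{-1}S_2\rangle+\frac1{2\mu}\int(1-\alpha)^2d^2y .
$$

The symmetry $(y,\epsilon)\to(-y,-\epsilon)$ makes the next correction smaller by $\epsilon^2$. The equation of motion is

$$
w_\tau-f_1w_x=\tfrac12w^2+\mathcal Dw,\qquad \mathcal D=C\partial_x^3 .\tag{12}
$$

Without $\mathcal D$ this is the two-component Hunter–Saxton system [16], and $W$ solves it. The term $\mathcal D$ is the form taken in this limit by the quartic curvature corrections of [8]. A one-component version of Eq. (12) is studied in [17].

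The expansion requires small derivatives rather than a small displacement, because undifferentiated $f$ enters (11) only through $\partial_\tau-f_1\partial_x$. On the background (10) its accuracy improves as $|\zeta|$ grows.

### D. Recovering the radiated energy

*Colliding waves.* The bulk fields are massive. Anything radiated thus falls behind the $X$ wave and crosses each plane $x^-=\ell$. The total energy crossing such a plane, in excess of that of a straight string, is

$$
E_{\rm out}=\frac1{\sqrt2}\int_0^\infty\big[\mathcal M(\partial_-,\partial_+)+\mathcal M(\partial_+,\partial_+)\big]_{x^-=\ell}\,dx^+ .\tag{13}
$$

The integrand is nonnegative. It counts all radiation, any loops or core excitations left behind, and the outgoing $Y$ wave. Hence $E_{\rm rad}\le E_{\rm out}$.

*Reduced theory.* By Eq. (5), a stretch of string carries energy $(\mu u_*/\sqrt2)\int|w|^2dx$. Outside the core, a mode $e^{i(kx-\Omega\tau)}$ of mass $m$ obeys

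$$
\big(-\nabla_y^2+m^2+2\epsilon^2\Omega k+2\epsilon k^2y_1\big)\chi=0 .
$$

It escapes by tunneling toward negative $y_1$, with a factor $\exp[-2m^3/(3\epsilon k^2)]$. This is invisible in the power series. It becomes important at $k\sim\epsilon^{-1/2}$, where the escape rate is of order $1/(\epsilon^2k)\sim k^3$.

We will not need the precise rate. We allow $\mathcal D$ in Eq. (12) to be any real, translation-invariant linear operator whose symbol satisfies

$$
|\mathcal D(k)|\le K|k|^3,\qquad \Gamma\equiv-\tfrac12(\mathcal D+\mathcal D^\dagger)\ge0 .\tag{14}
$$

With $(\cdot,\cdot)$ and $\|\cdot\|$ denoting the $L^2$ product and norm, the radiated energy is

$$
E_{\rm rad}=\sqrt2\,\mu u_*\int(w,\Gamma w)\,d\tau .\tag{15}
$$

This treatment neglects reabsorption, and nonlinear corrections to the escape rate.

## IV. Results

Both proofs compare the solution with a reference configuration through a positive quadratic quantity. This is the relative entropy method [18]; a weighted Bogomolny energy plays a similar role in [7].

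### A. An exact bound

**Result 1.** *Let $\beta=1$, take the data (8), and set $Q=\int|Y'|^2dx^+$. Let $\hat w(x^-)$ be any Lipschitz function that vanishes outside $(0,\ell)$. Then*

$$
E_{\rm out}\le\frac\mu{\sqrt2}\left[Q+\Big(\|X'-\hat w\|+\sqrt{Q/2}\int|\hat w'|\,dx^-\Big)^2\right].\tag{16}
$$

*Proof.* Fix $v_1>0$, and integrate the first of Eqs. (7), with $n=\partial_+$, over a rectangle with one corner at the origin. By (6) and (9), at every $x^-\geq0$,

$$
\int_0^{v_1}\mathcal M(\partial_+,\partial_+)\,dx^+\le\mu Q .\tag{17}
$$

Next let $l=l(\hat w(x^-))$. The second of Eqs. (7) gives

$$
\partial_+\mathcal M(l,\partial_-)+\partial_-\mathcal M(l,\partial_+)=\mathcal M(l',\partial_+).\tag{18}
$$

For every real $s$, the vector

$$
l(\hat w+s\hat w')=l+sl'+\tfrac12s^2|\hat w'|^2\partial_+
$$

is future null. Pairing it with $\partial_+$ in (6) gives a nonnegative quadratic in $s$, so

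$$
\mathcal M(l',\partial_+)^2\le2|\hat w'|^2\,\mathcal M(l,\partial_+)\,\mathcal M(\partial_+,\partial_+).
$$

Let $\Pi(x^-)=\int_0^{v_1}\mathcal M(l,\partial_+)\,dx^+$. Integrate (18) over the rectangle and drop the nonnegative term at $x^+=v_1$. Using (9), (17) and Cauchy–Schwarz,

$$
\Pi(x^-)\le\mu\|X'-\hat w\|^2+\sqrt{2\mu Q}\int_0^{x^-}|\hat w'|\sqrt\Pi .
$$

Differentiating the square root of the right side gives

$$
\sqrt{\Pi/\mu}\le\|X'-\hat w\|+\sqrt{Q/2}\int|\hat w'| .
$$

At $x^-=\ell$ we have $l=\partial_-$. Adding (17) to the bound on $\Pi$ and letting $v_1\to\infty$ proves (16). ∎

To make a cusp, let $\mathrm{Re}\,p_a=p_0>0$. Let $\mathrm{Im}\,p_a$ increase from $-\infty$ to $\infty$ at a rate that is at least $a$, and exactly $a$ for $|u|\le1/a$. The ends are chosen so that $X'$ is smooth with compact support. By Eq. (5), $X'$ traces a circle through the origin.

Take $\hat w=X'\min(1,\Lambda/|X'|)$. Its path bounds a convex subset of a half-disk of radius $\Lambda$, so $\int|\hat w'|\le(2+\pi)\Lambda$. Also,

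$$
\|X'-\hat w\|^2=2\int\big(1-\tfrac12\Lambda|p_a|\big)_+^2\,du\le\frac8{3a\Lambda}.
$$

Optimizing $\Lambda$ in (16) gives

$$
E_{\rm rad}\le\mu\big[Q/\sqrt2+11.5\,(Q/a^2)^{1/3}\big].\tag{19}
$$

Now let $p_b=Y'$ be real. It rises with slope $b$ from $0$ to $2bv_0$ and returns in the same way, with slightly rounded corners, so that $Q\le6b^2v_0^3$. Set $p_0=bv_0$. The path of $\mathbf b'$ then crosses that of $-\mathbf a'$ at right angles and retraces its steps, much as in [3].

Choose $v_0=\kappa^{-1/3}\sigma_c$, with $\sigma_c=\sqrt{6r/a}$. For small $\kappa$ and $ar$, each crossing has exactly the form (3) over ranges much longer than $\sigma_c$, up to a null rotation by $p_0\ll1$. The hypotheses behind Eq. (4) are thus met. But Eq. (19) gives

$$
\frac{E_{\rm rad}}{2\mu\sigma_c}\le10.5\,\kappa^{1/3}+13\,\kappa\,ar\le11\,\kappa^{1/3}\qquad(ar\le1/30).\tag{20}
$$

This bounds the emission over all time. No fixed positive overlap radius can describe this family.

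In this example $\mathbf b'$ turns through less than the angle $a\sigma_c$, so the branches overlap throughout the collision. We next treat a cusp whose branches are well separated before and after.

### B. Passage through a fully developed cusp

Adding a function of $\tau$ to $f_1$ in Eq. (12) only translates $w$ in $x$. We therefore set $f_1(\tau,0)=0$.

**Result 2.** *There is a $\theta_0>0$ with the following property. Let $|\theta-\pi/2|\le\theta_0$, and let $\mathcal D$ satisfy (14). Let $w$ be a smooth solution of (12) that equals $W$ at some $\tau_0\le-1$, with $w-W$ and its derivatives square integrable at large $|x|$. Then for $\tau\ge1$,*

$$
\|w-W\|^2+2\int_{\tau_0}^\tau(w,\Gamma w)\,d\tau\le K'\tau^{\gamma_\theta},\qquad \gamma_\theta=\frac1{\sin\theta}-1,\tag{21}
$$

*where $K'$ depends only on $K$.*

*Proof.* Put

$$
\delta=w-W,\qquad h=f_1-F_1=\int_0^x\delta_1\,dx,\qquad \mathcal E=\|\delta\|^2 .
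$$

Subtracting the equation for $W$ gives

$$
\delta_\tau-f_1\delta_x-hW_x=\delta(W+\delta/2)+\mathcal Dw .
$$

In the evolution of $\mathcal E$ the cubic terms cancel, leaving

$$
\mathcal E_\tau+2(\delta,\Gamma\delta)=\int W_1|\delta|^2dx+2\int h\,\delta\cdot W_x\,dx+2(\delta,\mathcal DW).\tag{22}
$$

By scaling, $\|\mathcal DW\|\lesssim|\tau|^{-17/2}$ and $(W,\Gamma W)\lesssim|\tau|^{-8}$.

*Step 1: before the cusp.* At $\theta=\pi/2$, Eq. (10) gives $|W_1|\le2/|\tau|$ and $\int|x||W_x|^2dx=8/(3\tau^2)$. Since $h^2\le|x|\mathcal E$, the first two terms on the right of (22) total at most $(2+2\sqrt{8/3})\,\mathcal E/|\tau|$. For nearby $\theta$ they total at most $6\mathcal E/|\tau|$. Thus

$$
(\sqrt{\mathcal E})_\tau\le3\sqrt{\mathcal E}/|\tau|+O(|\tau|^{-17/2}).
$$

It follows that $\mathcal E\lesssim|\tau|^{-15}$ for $\tau\le-1$, uniformly in $\tau_0$.

*Step 2: through the cusp.* For $|\tau|\le1$, multiply $W$ by a smooth cutoff that vanishes for $|x|\le1$ and equals 1 for $|x|\ge2$. Call the result $\tilde W$. Since $|W|^2dx=2\,dU$, the norm $\|W-\tilde W\|$ is bounded.

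The function $\tilde W$ solves (12) up to a residual that is bounded in $L^2$, because $W_x=O(|x|^{-4/3})$. Both $\sup|\tilde W|$ and $\||x|^{1/2}\tilde W_x\|$ are bounded. Equation (22) with $\tilde W$ as the reference and Gronwall's inequality then bound $\mathcal E$ and the integrated loss up to $\tau=1$.

*Step 3: a first bound after the cusp.* We claim that for $\tau>0$,

$$
\int W_1|\delta|^2dx+2\int h\,\delta\cdot W_x\,dx\le\frac2{3\tau}\mathcal E .\tag{23}
$$

By scaling we may take $\tau=1$. Let

$$
s=1+U^2,\qquad P=\tfrac23J-\zeta_1,\qquad g=\frac{3+U^2}{Us^2}.
$$

At $\theta=\pi/2$ we have $J=s/2$, $P=1+s/3$ and $W_U=[4U+2i(1-U^2)]/s^2$. Direct calculation gives

$$
-Pg_U-|W_U+gJ|^2=\frac{9s^2-40s+52}{12U^2s^2}>0 .
$$

The ratio $|W_U+gJ|^2/(-Pg_U)$ tends to $9/16$ at $U=0$ and to $1/4$ at infinity, so its supremum is below 1. Changing $\theta$ alters $J$ and $P$ by factors $1+O(\cos\theta)$, and $W_U$ by $O(\cos\theta)/s$. The inequality therefore persists for $\theta$ near $\pi/2$.

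Since $h_U=J\delta_1$, it implies

$$
2h\,\delta\cdot W_U+(gh^2)_U=2h\,\delta\cdot(W_U+gJ)+g_Uh^2\le P|\delta|^2 .
$$

Integrate over each half-line. The boundary terms vanish at $U=0$ and have the favorable sign at infinity. This proves (23), and hence $\mathcal E\lesssim\tau^{2/3}$ for $\tau\ge1$.

*Step 4: the displacement.* We now improve the estimate of $h$. Let $q=\int_0^xW\cdot\delta\,dx$. In the coordinates $(\tau,U)$, use $J_\tau=-W_1J$, $W_\tau=W^2/2$ and $|W|^2=2/J$. The equation for $\delta$ gives

$$
(h_\tau-W_1h+q)_U=JN_1,\qquad (q_\tau-h/J)_U=J\,W\cdot N,\tag{24}
$$

where $N=(h\delta)_x-\tfrac12|\delta|^2+\mathcal Dw$. If $N$ vanished, the quantities

$$
I_1=h-\zeta_1q,\qquad I_2=\zeta_1h-\tfrac12(\zeta_1^2-\zeta_2^2)q
$$

would be constant at each $U$. They determine $h$ through

$$
h=I_1+\zeta_1(I_2-\zeta_1I_1)/J .\tag{25}
$$

To include $N$, cut the time axis at $\tau=\pm1,\pm2,\pm4,\dots$. On one interval let $\bar\tau$ be the minimum of $\max(1,|\tau|)$, and suppose $\mathcal E\lesssim\bar\tau^\gamma$ with $-4\le\gamma<1$. Fix $U\ge0$; negative $U$ is treated in the same way. Set

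$$
\rho=\bar\tau+|U|,\qquad R=\rho^{1/4}\bar\tau^{3\gamma/4}.
$$

We claim that over this interval

$$
|\Delta I_1|\lesssim\rho R,\qquad |\Delta I_2|\lesssim\rho^2R .\tag{26}
$$

If $|\tau|,U\le1$, this follows from $|h|,|q|\lesssim\sqrt{\mathcal E}$. Otherwise $|\zeta|$ is comparable to $\rho$. Define

$$
\ell_0=\bar\tau^{(1+\gamma)/2},\qquad \ell_1=\rho^{1/2}\bar\tau^{\gamma/2}.
$$

In the definitions of $h$ and $q$, replace the range $[0,U]$ by a smooth weight $\chi$. It is a step rising on $[\ell_0,2\ell_0]$ minus a step rising on $[U+\ell_1,U+2\ell_1]$. Call the resulting integrals $\bar h$ and $\bar q$. Cauchy–Schwarz gives

$$
|h-\bar h|\lesssim\rho\sqrt{\ell_1\mathcal E}\lesssim\rho R,\qquad |q-\bar q|\lesssim\sqrt{\ell_1\mathcal E}\lesssim R .
$$

Integrating (24) against $\chi$ yields

$$
\bar h_\tau-W_1\bar h+\bar q=O(R),\qquad \bar q_\tau-\bar h/J=O(R/\bar\tau).\tag{27}
$$

The errors in the first equation are as follows.

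- Replacing $W_1h$ on the two ramps by its values at $0$ and $U$, and then $h$ by $\bar h$, costs $O(R+\bar\tau^\gamma)$. Here $\bar\tau^\gamma\le R$.
- The term $(h\delta)_x$ costs $\|h\chi_x\|\sqrt{\mathcal E}\lesssim\bar\tau^\gamma\sqrt{\rho/\ell_1}=R$.
- The term $|\delta|^2$ costs $\mathcal E\lesssim R$.
- The term $\mathcal Dw$ costs $\|\chi_{xxx}\|\sqrt{\mathcal E}+\|\chi_x\|\|W_{xx}\|$. Both ramps have width $\gtrsim\bar\tau^{(5+\gamma)/2}$ in $x$, and $\|W_{xx}\|\lesssim\bar\tau^{-11/2}$. This is $O(R)$ for $\gamma\ge-4$. For $|\tau|\le1$, use $\tilde W$ in this estimate.

In the second equation, $1/J$ replaces $W_1$ and $\chi W$ replaces $\chi$. Each replacement gains a factor $1/\bar\tau$. Integrating (27) over the interval proves (26).

Now suppose $\mathcal E\lesssim\tau^\gamma$ for $\tau\ge1$, with $0<\gamma<1$. Sum (26) starting from $\tau_0$, where $I_1=I_2=0$. At negative times Step 1 allows the exponent $-4$, which makes the sum converge. At positive times the last interval dominates. Equation (25) then gives

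$$
|h|\lesssim(\tau+|U|)^{5/4}\tau^{3\gamma/4},\qquad \|hW_x\|\lesssim\tau^{(3\gamma-5)/4}.
$$

*Step 5: iteration.* For $\tau>0$ the curve $W$ is a circle of radius $1/(\tau\sin\theta)$, whose center has real part $-1/\tau$. Hence $W_1\le\gamma_\theta/\tau$, and (22) gives

$$
(\sqrt{\mathcal E})_\tau\le\frac{\gamma_\theta}{2\tau}\sqrt{\mathcal E}+O\big(\tau^{(3\gamma-5)/4}\big).
$$

Choose $\theta_0$ small enough that $\gamma_\theta\le1/8$. Starting from $\gamma=2/3$, we obtain $\gamma=1/2$ and then $\gamma=1/4$. The source is then $\tau^{-17/16}$, which is integrable, so $\mathcal E\lesssim\tau^{\gamma_\theta}$.

Finally, integrating (22) bounds $\int(\delta,\Gamma\delta)\,d\tau$ by the same amount. Since $(w,\Gamma w)\le2(\delta,\Gamma\delta)+2(W,\Gamma W)$, Eq. (21) follows. ∎

The overlap ends when $\mathbf b'$ has turned through an angle of order $a\sigma_c$, which happens at $\tau\sim\kappa^{-1/8}$. Over any fixed multiple of this time, Eqs. (15) and (21) give

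$$
E_{\rm rad}\lesssim\mu u_*\kappa^{-\gamma_\theta/8},
$$

which is Eq. (2). At right angles the bound does not grow with time. Restoring the core radius, it reads

$$
E_{\rm rad}\lesssim\mu\,r^{1/2}a^{-5/8}b^{1/8}.
$$

The conclusion does not depend on the form of $\Gamma$. Even with $\Gamma=0$, the first term of (21) limits the energy in short waves that could escape. It also shows that the string returns close to its Nambu-Goto shape, apart from a translation in $x$.

## V. Discussion

The overlap of string cores does not determine the emission from a cusp. Equation (20) shows this in the full critically coupled field theory, with explicit constants and for arbitrarily large $L/r$. Equation (2) extends the conclusion to fully developed cusps at any coupling. There the disturbance begins on the dispersive scale $\kappa^{1/8}\sigma_c$. The stretching of the string after the cusp then keeps it from consuming the overlap region.

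These results are compatible with the simulation of [3], which tested the dependence on $L$ rather than on $\kappa$. They are also compatible with the $\sqrt L$ scaling at fixed shape. What changes is the coefficient. A radius fitted to one cusp cannot be carried over to strongly asymmetric ones, for which Eq. (4) overestimates the emission by an unbounded factor. The exponents are small, however, and the bound (20) falls below 1 only for $\kappa\lesssim10^{-3}$.

Three limitations remain. First, Eq. (2) rests on the expansion and the treatment of escape in Sec. III; we have not proved an error bound relating Eq. (12) to Eq. (1). Second, Result 2 is an a priori estimate for smooth solutions, and covers only an interval of angles about $\pi/2$. Its exponent $\gamma_\theta$ would reach 1 at $\theta=\pi/6$, so shallow crossings may behave differently. Third, all our results are upper bounds, and the true emission may be much smaller. Equation (12) has one space dimension and no dependence on $L$ or $\kappa$, so it offers a way to study these cusps at scales beyond the reach of a three-dimensional lattice.
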